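\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\p}{\bm{p}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Optimal rates in total variation for spatial averages\\
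of nonlinear functions of the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the stochastic heat equation on $\R^d$ with a Lipschitz diffusion coefficient $\sigma$ and a Gaussian noise, white in time, whose spatial covariance is a finite measure $f$ satisfying Dalang's condition. Chen, Khoshnevisan, Nualart and Pu proved that the average of $g(u(t,\cdot))$ over $[0,N]^d$ is asymptotically normal in total variation, and found a rate when either $g$ or $\sigma$ is linear. We prove the rate $N^{-d/2}$ for all Lipschitz $\sigma$ and $g$, and for many locally Lipschitz $g$, in every dimension. The result holds under a mild condition on $\widehat f$, which is satisfied if $f$ has a moment of order greater than $d/2$ or is any mixture of Gaussian kernels. The proof uses only one Malliavin derivative of the solution, and the rate cannot be improved. For arbitrary $f$ we give an explicit rate in terms of the tail of $f$, and the rate $N^{-d/2}$ when $\sigma'$ and $g'$ are also Lipschitz.
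\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic heat equation
\begin{equation}\label{E:SHE}
\partial_t u=\tfrac12\Delta u+\sigma(u)\eta\quad\text{on }(0,\infty)\times\R^d,\qquad u(0)\equiv1 .
\end{equation}
Here $\sigma$ is Lipschitz, $\sigma(1)\neq0$, and $\eta$ is a centered Gaussian noise with covariance $\delta_0(t-s)f(x-y)$. We always assume that $f$ is a nonnegative and nonnegative-definite Borel measure such that
\begin{equation}\label{E:f}
0<f(\R^d)<\infty\qquad\text{and}\qquad\int_{\R^d}\frac{\widehat f(\xi)}{1+|\xi|^2}\,\d\xi<\infty ,
\end{equation}
where $\widehat f(\xi)=\int\e^{i\xi\cdot x}f(\d x)$. The function $\widehat f$ is continuous, and $0\le\widehat f\le\widehat f(0)$. The second requirement in \eqref{E:f} is Dalang's condition. It guarantees that \eqref{E:SHE} has a unique mild solution, which has moments of all orders and is stationary in space \cite{Dalang,CKNPerg}.

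For a real function $g$, put
\[
\mathcal S_{N,t}(g)=N^{-d}\int_{[0,N]^d}g(u(t,x))\,\d x-\E[g(u(t,0))],\qquad
\bB_{N,t}(g)=N^d\,\Var(\mathcal S_{N,t}(g)).
\]
Whenever $\bB_{N,t}(g)>0$, define
\[
\cD_{N,t}(g)=d_{\rm TV}\bigg(\frac{\mathcal S_{N,t}(g)}{\sqrt{\Var(\mathcal S_{N,t}(g))}}\,,\,{\rm N}(0,1)\bigg).
\]
We ask how fast $\cD_{N,t}(g)$ tends to zero as $N\to\infty$.

Huang, Nualart and Viitasaari \cite{HNV} obtained the rate $N^{-1/2}$ for $g(v)=v$ and space-time white noise in dimension one. Chen, Khoshnevisan, Nualart and Pu \cite{CKNPpar} proved a central limit theorem for Lipschitz $g$ under \eqref{E:f}. The main theorem of their paper \cite[Theorem 2.1]{CKNP} states that $\cD_{N,t}(g)\to0$ for Lipschitz and certain locally Lipschitz $g$, provided that the limiting variance is positive. Its proof is ergodic-theoretic and gives no rate. The same paper establishes the rate $N^{-d/2}$ when $g(v)=v$, and when $\sigma(v)=v$ and $g$ is twice differentiable \cite[Theorems 2.4 and 2.5]{CKNP}. It leaves open the case in which both functions are nonlinear.

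Two later results are close to ours. Both concern $d=1$ and $f=\delta_0$. Balan and Salins \cite{BS} proved the rate $N^{-1/2}$ for $g(v)=v$ and an equation with drift, assuming that the coefficients have two bounded derivatives. Li and Milesis \cite{LM} proved the rate $N^{-1/2}$ in the weaker Kolmogorov distance for Borel functions $g$ with a moment of order greater than four.

Neither method applies to Lipschitz $\sigma$ and $g$ under \eqref{E:f}. The first rests on the second-order Poincar\'e inequality \cite{NPR,Vidotto}, which requires two Malliavin derivatives. The second uses the independence of the noise on disjoint regions. No such property follows from \eqref{E:f}: if $\widehat f$ has compact support, for instance, the noise on one ball determines the noise everywhere.

Our results are as follows.
\begin{enumerate}
\item Theorem \ref{T:main} gives $\cD_{N,t}(g)=O(N^{-d/2})$ for all Lipschitz $\sigma$ and $g$, under a condition that only excludes very narrow peaks of $\widehat f$ at arbitrarily high frequencies. The result is new even for space-time white noise.
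\item Theorem \ref{T:all} requires nothing of $f$ beyond \eqref{E:f}. It gives an explicit rate in the full generality of \cite[Theorem 2.1]{CKNP}, and the rate $N^{-d/2}$ if $\sigma'$ and $g'$ are also Lipschitz.
\item Theorem \ref{T:lower} shows that $N^{-d/2}$ is the exact order whenever the third cumulant per unit volume stays away from zero.
\item Proposition \ref{P:var} shows that the limiting variance vanishes only in the trivial case, provided that $\widehat f>0$ almost everywhere.
\end{enumerate}
One case is not settled. We do not know whether the rate $N^{-d/2}$ persists when the condition on $\widehat f$ fails and, at the same time, $\sigma'$ or $g'$ is not Lipschitz. We also do not treat discontinuous $g$, so our theorems and those of \cite{LM} do not contain one another.

The proof of Theorem \ref{T:main} has three steps. First, the variance of the Malliavin--Stein kernel is a Sobolev norm of order $-1$ of its derivative, so second derivatives are needed only in a weak sense. Second, a second derivative is symmetric, and this lets us share the spatial decay of the first derivative between its two arguments. Third, the resulting fractional powers of a localized covariance operator are summed over space by means of the Remez inequality.

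Integration by parts was used to remove a second derivative in the Breuer--Major theorem by Nourdin, Nualart and Peccati \cite{NNP}; see also \cite{NPY}. There the summands are functions of a single Gaussian variable, and Gebelein's inequality is available. Our use of the Remez inequality is in the spirit of Kovrijkine \cite{Kov}.

Throughout, $\p_t(x)=(2\pi t)^{-d/2}\e^{-|x|^2/(2t)}$, and $|A|$ is the Lebesgue measure of a set $A$. We write $\|W\|_p$ for the $L^p(\Omega)$-norm of a real or Hilbert-valued random variable $W$.

\section{Main results}

For $t>0$ and $k>2$, we write $g\in\mathscr G_k(t)$ if $g$ is locally absolutely continuous on an open interval that contains $u(t,0)$ almost surely, and a Borel version of its derivative satisfies
\[
[g]_k:=\|g'(u(t,0))\|_k<\infty .
\]
A Lipschitz function belongs to every $\mathscr G_k(t)$, with $[g]_k\le\lip(g)$. All the functions covered by \cite[Theorem 2.1]{CKNP} belong to $\mathscr G_k(t)$ for some $k>4$. As recalled in Section \ref{S:Du}, for $g\in\mathscr G_k(t)$ we have
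\begin{equation}\label{E:B}
\lim_{N\to\infty}\bB_{N,t}(g)=\bB_t(g):=\int_{\R^d}\Cov[g(u(t,x)),g(u(t,0))]\,\d x<\infty .
\end{equation}

Our condition on the noise depends on a parameter $\nu\ge0$.
\begin{itemize}
\item[$({\rm H}_\nu)$] There is $c\in(0,1)$ such that every $\xi\in\R^d$ lies in a closed ball $\cB$, of positive radius at most $1/c$, for which
\[
\Big|\Big\{\xi'\in\cB:\ |\cB|\,\widehat f(\xi')\ge c\,\widehat f(\xi)^{1+\nu}\Big\}\Big|\ge c\,|\cB| .
\]
\end{itemize}
Roughly speaking, a peak of $\widehat f$ of height $y$ must have mass at least of order $y^{1+\nu}$ around it. Since $\widehat f$ is bounded, the condition becomes weaker as $\nu$ grows.

\begin{theorem}\label{T:main}
Suppose that $({\rm H}_\nu)$ holds for some $\nu\in[0,2)$, and let $k>8/(2-\nu)$. There are $L,\lambda>0$, depending only on $(f,\sigma,\nu,k)$, such that
\[
\cD_{N,t}(g)\le\frac{L\e^{\lambda t}\,[g]_k^2}{N^{d/2}\,\bB_{N,t}(g)}
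\]
for all $t>0$, $N\ge1$ and $g\in\mathscr G_k(t)$ with $\bB_{N,t}(g)>0$. In particular, $\cD_{N,t}(g)=O(N^{-d/2})$ for every Lipschitz $g$ such that $\bB_t(g)>0$.
\end{theorem}

The hypothesis is easy to check.

\begin{proposition}\label{P:H}
\begin{enumerate}
\item[(i)] Let $\beta>0$ and $m=\lceil\beta\rceil-1$. Suppose that, outside a compact set, the derivatives of $\widehat f$ of order $m$ exist and are uniformly H\"older continuous of order $\beta-m$. Then $({\rm H}_{d/\beta})$ holds. This is the case if $\int|z|^\beta f(\d z)<\infty$.
\item[(ii)] If, outside a compact set, $\widehat f(\xi)$ is a nonincreasing function of $|\xi|$, then $({\rm H}_0)$ holds.
\end{enumerate}
\end{proposition}

Thus a moment of $f$ of any order greater than $d/2$ suffices for Lipschitz $g$. Part (ii) covers white noise, every $f$ with compactly supported $\widehat f$, and every Gaussian mixture $f=\int\p_s\,\mu(\d s)$, however heavy its tail. The Bessel and Cauchy-type kernels are such mixtures. In case (ii), and when $f$ has moments of all orders, any $k>4$ is allowed, exactly as in \cite{CKNP}.

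The next theorem assumes only \eqref{E:f}.

\begin{theorem}\label{T:all}
\begin{enumerate}
\item[(i)] Let $k>4$. There are $L,\lambda>0$, depending only on $(f,\sigma,k)$, such that
\[
\cD_{N,t}(g)\le\frac{L\e^{\lambda t}\,[g]_k^2}{\bB_{N,t}(g)}\Big\{(R/N)^{d/2}+f(\{|z|>R\})+\e^{-R}\Big\}
\]
for all $t>0$, $N,R\ge1$ and $g\in\mathscr G_k(t)$ with $\bB_{N,t}(g)>0$.
\item[(ii)] If $\sigma,\sigma',g,g'$ are all Lipschitz and $\bB_t(g)>0$, then $\cD_{N,t}(g)=O(N^{-d/2})$.
\end{enumerate}
\end{theorem}

The choice $R=\sqrt N$ in (i) recovers the convergence in \cite[Theorem 2.1]{CKNP}, now with a rate. We next show that the exponent $d/2$ is optimal in every dimension.

\begin{theorem}\label{T:lower}
Suppose that $({\rm H}_\nu)$ holds for some $\nu<2$. Let $t>0$ and $g\in\bigcap_k\mathscr G_k(t)$. If
\begin{equation}\label{E:third}
\liminf_{N\to\infty}N^{2d}\,\big|\E[\mathcal S_{N,t}(g)^3]\big|>0,
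\end{equation}
then $\bB_t(g)>0$ and
\[
0<\liminf_{N\to\infty}N^{d/2}\cD_{N,t}(g)\le\limsup_{N\to\infty}N^{d/2}\cD_{N,t}(g)<\infty .
\]
Condition \eqref{E:third} holds for $\sigma\equiv1$ and the Lipschitz function $g(v)=\e^{v\wedge M}$, if $M$ is large enough.
\end{theorem}

The positivity of $\bB_t(g)$ is proved for monotone $g$, under further assumptions, in \cite[Theorem 2.1]{CKNP} and \cite[Corollary 1.4]{LM}. Monotonicity is not needed in the following result.

\begin{proposition}\label{P:var}
Suppose that $\widehat f>0$ almost everywhere, and let $g\in\mathscr G_k(t)$ with $k>2$. Then $\bB_t(g)>0$ unless $g(u(t,0))$ is almost surely constant.
\end{proposition}

If $f$ has an exponential moment, then $\widehat f$ is analytic and hence positive almost everywhere. Theorem \ref{T:main} and Propositions \ref{P:H} and \ref{P:var} therefore give the following.

\begin{corollary}
Suppose that $f$ has a finite exponential moment or is a Gaussian mixture. Let $g\in\mathscr G_k(t)$ with $k>4$; for example, let $g$ be Lipschitz. If $g(u(t,0))$ is not almost surely constant, then $\cD_{N,t}(g)=O(N^{-d/2})$.
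\end{corollary}

\section{Preliminaries}

We fix $t>0$. Unless stated otherwise, $C$ denotes a quantity of the form $L\e^{\lambda t}$, which may change from line to line. The numbers $L$ and $\lambda$ may depend on $f$, $\sigma$ and the various exponents, but not on $(t,N,R,g)$.

\subsection{Malliavin's calculus and Stein's method}

Let $\HH$ be the Hilbert space of the noise on $[0,t]$, and let $\LL=L^2([0,t]\times\R^d)$. For $h\in\LL$, with convolutions and Fourier transforms taken in space,
\begin{equation}\label{E:HL}
\|h\|_\HH^2=\la h,f*h\ra_\LL=\frac1{(2\pi)^d}\int_0^t\d s\int_{\R^d}|\widehat h(s,\xi)|^2\,\widehat f(\xi)\,\d\xi\le f(\R^d)\|h\|_\LL^2 .
\end{equation}
Thus $\LL$ is mapped boundedly onto a dense subspace of $\HH$. We denote the adjoint map by $h\mapsto f*h$.

We use the derivative $D$, the divergence $\delta$, and the Ornstein--Uhlenbeck semigroup $P_\tau$ with its generator $\mathcal L$; see \cite{Nualart,NP}. For a Hilbert-valued $W$, the derivative occupies the first factor of the tensor product, and $\|W\|_{1,p}^p=\|W\|_p^p+\|DW\|_p^p$. Put $\cR=\int_0^\infty\e^{-\tau}P_\tau\,\d\tau$. Then $DP_\tau=\e^{-\tau}P_\tau D$ and $-D\mathcal L^{-1}=\cR D$. Both $P_\tau$ and $\cR$ are contractions on $L^p$ and commute with deterministic bounded operators.

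Mehler's formula and Bessel's inequality give the pointwise bound $\|DP_\tau W\|^2\le(\e^{2\tau}-1)^{-1}P_\tau(\|W\|^2)$. Consequently, for $p\ge2$,
\begin{equation}\label{E:R}
\|DP_\tau W\|_p\le(\e^{2\tau}-1)^{-1/2}\|W\|_p,\qquad\|\cR W\|_{1,p}\le2\|W\|_p .
\end{equation}
If $Z\in\DD^{1,2}$ and $U=\cR DZ$, the chaos expansion shows that
\begin{equation}\label{E:var}
\Var(Z)=\E\la DZ,U\ra_\HH=\|U\|_{1,2}^2 .
\end{equation}
We shall use the Poincar\'e inequality $\|Z-\E Z\|_p\le c_p\|DZ\|_p$ for $p\ge2$. We shall also use Meyer's inequality \cite[Proposition 1.5.7]{Nualart}: for $1<q<\infty$ and $W\in\DD^{1,q}(\HH\otimes\HH)$,
\begin{equation}\label{E:Meyer}
\|\delta W\|_q\le c_q\|W\|_{1,q}.
\end{equation}

For a centered $F\in\DD^{1,2}$, let $\Gamma=\la DF,\cR DF\ra_\HH$. Then $\E[F\phi(F)]=\E[\phi'(F)\Gamma]$ for $\phi\in C^1$ with bounded derivative. If $\Var(F)>0$, the Malliavin--Stein bound (see \cite{NP} and \cite[Proposition 3.1]{CKNP}) reads
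\begin{equation}\label{E:Stein}
d_{\rm TV}\Big(F/\sqrt{\Var(F)}\,,{\rm N}(0,1)\Big)\le\frac{2\,\E|\Gamma-\E\Gamma|}{\Var(F)} .
\end{equation}

\subsection{Malliavin derivatives of the solution}\label{S:Du}

Let $\sigma'$ be a bounded Borel version of the derivative of $\sigma$. By \cite[Lemma 3.3 and Section 6]{CKNP}, $u(t,x)$ belongs to $\DD^{1,q}$ for every $q\ge2$. Its derivative is represented by the solution of
\begin{equation}\label{E:Du}
D_{s,z}u(t,x)=\p_{t-s}(x-z)\sigma(u(s,z))+\int_{(s,t)\times\R^d}\p_{t-r}(x-y)\sigma'(u(r,y))D_{s,z}u(r,y)\,\eta(\d r\,\d y),
\end{equation}
and it satisfies
\begin{equation}\label{E:Dubound}
\|D_{s,z}u(t,x)\|_q\le C\,\p_{t-s}(x-z).
\end{equation}

We need the Bouleau--Hirsch property \cite[Chapter I, Section 7]{BH}: if $Z\in\DD^{1,2}$ and $|A|=0$, then $\mathbf 1_A(Z)DZ=0$ almost surely. By mollification, it implies $D[g(Z)]=g'(Z)DZ$ for Lipschitz $g$ and any Borel version $g'$.

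Now let $g\in\mathscr G_k(t)$ and $2\le p<k$. Approximate $g$ pointwise by Lipschitz functions $g_n$ with $g_n'=g'\mathbf 1_{\{|g'|\le n\}}$. H\"older's inequality shows that $D[g_n(u(t,x))]$ converges in $L^p$. By the Poincar\'e inequality, $g_n(u(t,x))$ converges in $L^p$ as well. Hence $g(u(t,x))\in\DD^{1,p}$, the chain rule holds, and
\begin{equation}\label{E:Dg}
\|D_{s,z}g(u(t,x))\|_p\le C\,[g]_k\,\p_{t-s}(x-z).
\end{equation}
By \eqref{E:Dg} and the polarized form of \eqref{E:var}, the covariance in \eqref{E:B} is bounded in modulus by a multiple of $\int_0^t(\p_{2s}*f)(x)\,\d s$. This function is integrable, and \eqref{E:B} follows.

The next standard estimate is used only in Section \ref{S:smooth} and the appendix.

\begin{lemma}\label{L:linear}
Let $p\ge2$ and $\kappa\in\{1,4\}$. There are numbers $\epsilon(\omega)$, tending to zero as $\omega\to\infty$, with the following property. If $K$ is predictable and $\|K(\rho,v)\|_p\le\e^{\omega(\rho-s)}\p_{\kappa(\rho-s)}(v-y)$ for $s<\rho<\tau$ and $v\in\R^d$, then
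\[
\Big\|\int_{(s,\tau)\times\R^d}\p_{\tau-\rho}(x-v)K(\rho,v)\,\eta(\d\rho\,\d v)\Big\|_p\le\epsilon(\omega)\,\e^{\omega(\tau-s)}\p_{\kappa(\tau-s)}(x-y).
\]
\end{lemma}

\begin{proof}
We have $\p_{\tau-\rho}\le2^d\p_{\kappa(\tau-\rho)}$. Put $b=(\tau-\rho)(\rho-s)/(\tau-s)$. As a function of $v$, the product $\p_{\kappa(\tau-\rho)}(x-v)\p_{\kappa(\rho-s)}(v-y)$ equals $\p_{\kappa(\tau-s)}(x-y)$ times a translate of $\p_{\kappa b}$. By the Burkholder and Minkowski inequalities, the square of the left-hand side is therefore at most
\[
c_{p,d}\,\e^{2\omega(\tau-s)}\p_{\kappa(\tau-s)}(x-y)^2\int_s^\tau\d\rho\ \e^{-2\omega(\tau-\rho)}\int_{\R^d}\e^{-\kappa b|\xi|^2}\widehat f(\xi)\,\d\xi .
\]
Both $\tau-\rho$ and $2b$ are at least $(\tau-\rho)\wedge(\rho-s)$. So the double integral is at most $2\int\widehat f(\xi)(2\omega+|\xi|^2/2)^{-1}\d\xi$, which tends to zero by \eqref{E:f}.
\end{proof}

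\subsection{Local pieces of the spatial average}

Let $N\ge1$, $g\in\mathscr G_k(t)$ and $4\le p<k$. By homogeneity we assume that $[g]_k\le1$. Put $Q=[0,N]^d$, $Q'=[-1,N]^d$, and
\[
F=N^d\mathcal S_{N,t}(g),\qquad
X_x=\int_{Q\cap(x+[0,1]^d)}\big\{g(u(t,y))-\E[g(u(t,0))]\big\}\,\d y .
\]
Then $F=\int_{Q'}X_x\,\d x$ and $\Var(F)=N^d\bB_{N,t}(g)$. From now on, $\Gamma=\la DF,\cR DF\ra_\HH$ refers to this $F$. By \eqref{E:Dg},
\begin{equation}\label{E:DF}
\|D_{s,z}F\|_p\le C,\qquad\int_0^t\d s\int_{\R^d}\|D_{s,z}F\|_p^2\,\d z\le CN^d .
\end{equation}

Let $\alpha\ge1$ be a parameter, and set $w(z)=\e^{-\alpha|z|}$ and $w_x=w(\cdot-x)$. The $\p_{t-s}$-mass of the cube $x-z+[0,1]^d$ is at most
\[
\e^{-2\alpha(|z-x|-\sqrt d)}\int_{\R^d}\e^{2\alpha|y|}\p_{t-s}(y)\,\d y\le C\,w_x(z)^2 .
\]
Hence \eqref{E:Dg} gives
\begin{equation}\label{E:DX}
\|D_{s,z}X_x\|_p\le C\,w_x(z)^2 .
\end{equation}

Define $A_x:\LL\to\HH$ by $A_x\varphi=w_x\varphi$. Its adjoint is $A_x^*h=w_x\,(f*h)$. The nonnegative operator $T_x=A_xA_x^*$ on $\HH$ satisfies
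\begin{equation}\label{E:Thalf}
\|T_x^{1/2}h\|_\HH=\|w_x\,(f*h)\|_\LL .
\end{equation}
By \eqref{E:DX} and Minkowski's inequality, $DX_x=A_x\varphi_x$ for an $\LL$-valued $\varphi_x$ with $\|\varphi_x\|_p\le C$. The polar decomposition writes $A_x$ as $T_x^{1/2}$ times a partial isometry. Thus there are $\HH$-valued random variables $Y_x$ such that
\begin{equation}\label{E:Y}
DX_x=T_x^{1/2}Y_x,\qquad\|Y_x\|_p\le C .
\end{equation}

\subsection{An abstract bound for second derivatives}

The first inequality below is the key estimate. Its right-hand side involves only the first derivative of $X$. We use the convention $T^0=I$.

\begin{lemma}\label{L:key}
Let $T$ be a bounded nonnegative operator on $\HH$. Let $p,r>2$ satisfy $1/p+1/r=1/2$, and let $a,b\ge0$ satisfy $a+b=1$. Suppose that $X\in\DD^{2,p}$ and $DX=T^{1/2}Y$ with $Y\in\DD^{1,p}(\HH)$. Then
\begin{align}
|\E\la D^2X,U\otimes V\ra|&\le c_p\,\|Y\|_p\,\|T^{a/2}U\|_{1,2}\,\|T^{b/2}V\|_{1,r},\label{E:key1}\\
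|\E\la D^2X,U\otimes V\ra|&\le2\,\|DY\|_p\,\|T^{a/2}U\|_2\,\|T^{b/2}V\|_r .\label{E:key2}
\end{align}
The first bound holds for $U\in\DD^{1,2}(\HH)$ and $V\in\DD^{1,r}(\HH)$. The second holds for $U\in L^2(\Omega;\HH)$ and $V\in L^r(\Omega;\HH)$.
\end{lemma}

\begin{proof}
On $\HH\otimes\HH$, consider the commuting operators $\Theta_1=T^{1/2}\otimes I$ and $\Theta_2=I\otimes T^{1/2}$. Let $\Pi$ be their joint spectral projection on $\{\theta_2\le\theta_1\}$, and let $J$ exchange the two factors. We have $D^2X=\Theta_2DY$. Since $D^2X$ is symmetric, we also have $D^2X=J\Theta_2DY=\Theta_1JDY$. Use the first identity on the range of $\Pi$ and the second on its complement. This gives
\[
\la D^2X,Z\ra=\la DY,\ \Theta_2\Pi Z+J\Theta_1(I-\Pi)Z\ra\qquad\text{for all }Z\in\HH\otimes\HH .
\]
The functions
\[
m_1=(\theta_2/\theta_1)^a\,\mathbf 1_{\{0<\theta_2\le\theta_1\}},\qquad m_2=(\theta_1/\theta_2)^b\,\mathbf 1_{\{0<\theta_1<\theta_2\}}
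\]
are bounded by one. They satisfy $m_1\theta_1^a\theta_2^b=\theta_2\mathbf 1_{\{\theta_2\le\theta_1\}}$ and $m_2\theta_1^a\theta_2^b=\theta_1\mathbf 1_{\{\theta_1<\theta_2\}}$. So the deterministic operator $M=m_1(\Theta_1,\Theta_2)+Jm_2(\Theta_1,\Theta_2)$ has norm at most $2$, and
\[
\la D^2X,U\otimes V\ra=\la DY,W\ra,\qquad\text{where }W=M\big(T^{a/2}U\otimes T^{b/2}V\big).
\]
H\"older's inequality now gives \eqref{E:key2}.

For \eqref{E:key1}, let $q=p/(p-1)$, so that $1/q=1/2+1/r$. By duality and \eqref{E:Meyer},
\[
|\E\la DY,W\ra|=|\E\la Y,\delta W\ra_\HH|\le c_q\|Y\|_p\|W\|_{1,q}.
\]
The product rule and H\"older's inequality bound $\|W\|_{1,q}$ by a constant multiple of $\|T^{a/2}U\|_{1,2}\|T^{b/2}V\|_{1,r}$.
\end{proof}

We apply the lemma to a truncated form of $\Gamma$. Let $G_x=-\mathcal L^{-1}X_x$. For $R\in[1,\infty]$, define
\[
\Gamma_R=\iint_{Q'\times Q'}\mathbf 1_{\{|x-y|\le R\}}\la DX_x,DG_y\ra_\HH\,\d x\,\d y,\qquad
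F_{x,R}=\int_{Q'}\mathbf 1_{\{|x-y|\le R\}}X_y\,\d y .
\]
Note that $\Gamma_\infty=\Gamma$ and $F_{x,\infty}=F$.

\begin{proposition}\label{P:Gamma}
Let $r=2p/(p-2)$, $a\in(0,1]$ and $b=1-a$. Suppose that
\begin{equation}\label{E:frame}
\int_{\R^d}\|T_x^{a/2}h\|_\HH^2\,\d x\le C\|h\|_\HH^2\qquad\text{for all }h\in\HH .
\end{equation}
Then, for every $R\in[1,\infty]$,
\[
\Var(\Gamma_R)\le C\int_{Q'}\|T_x^{b/2}DF_{x,R}\|_r^2\,\d x .
\]
\end{proposition}

\begin{proof}
Replace every $X_x$ by $P_\tau X_x$. This preserves \eqref{E:Y}, with $Y_x$ replaced by $\e^{-\tau}P_\tau Y_x$, and it does not increase the right-hand side. Since $p\ge4$, the modified $\Gamma_R$ converges in $L^2$ to the original one as $\tau\downarrow0$. In view of \eqref{E:R}, we may therefore assume that $X_x\in\DD^{2,p}$ and $Y_x\in\DD^{1,p}(\HH)$, with norms bounded in $x$. These qualitative bounds will not enter the estimate.

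Now $\Gamma_R\in\DD^{1,2}$. Put $U=\cR D\Gamma_R$. By \eqref{E:var} and the product rule,
\[
\Var(\Gamma_R)=\int_{Q'}\Big\{\E\la D^2X_x,U\otimes\cR DF_{x,R}\ra+\E\la D^2G_x,U\otimes DF_{x,R}\ra\Big\}\,\d x .
\]
To the first term we apply \eqref{E:key1}, together with \eqref{E:Y} and the bound $\|T_x^{b/2}\cR DF_{x,R}\|_{1,r}\le2\|T_x^{b/2}DF_{x,R}\|_r$ from \eqref{E:R}. To the second we apply \eqref{E:key2}, noting that $DG_x=T_x^{1/2}\cR Y_x$ and $\|D\cR Y_x\|_p\le2\|Y_x\|_p\le C$. The Cauchy--Schwarz inequality then yields
\[
\Var(\Gamma_R)\le C\Big(\int_{\R^d}\|T_x^{a/2}U\|_{1,2}^2\,\d x\Big)^{1/2}\Big(\int_{Q'}\|T_x^{b/2}DF_{x,R}\|_r^2\,\d x\Big)^{1/2}.
\]
Apply \eqref{E:frame} to $U$ and to its derivatives along an orthonormal basis of $\HH$. This bounds the first integral by $C\|U\|_{1,2}^2$, which equals $C\,\Var(\Gamma_R)$ by \eqref{E:var}. The result follows on dividing by $\sqrt{\Var(\Gamma_R)}$.
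\end{proof}

\section{The spectral condition: Proof of Proposition \ref{P:H}}

In this section we verify $({\rm H}_\nu)$ in the stated cases, and then deduce \eqref{E:frame} from it. Both steps use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $\cB\subset\R^d$ is a ball, $\cE\subset\cB$ has positive measure, and $P$ is a real polynomial of degree at most $m$, then
\begin{equation}\label{E:Remez}
\sup_\cB|P|\le\big(4d\,|\cB|/|\cE|\big)^m\sup_\cE|P| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:H}]
We have $\widehat f\ge\widehat f(0)/2>0$ near the origin. Hence, on any bounded set of $\xi$, the requirement in $({\rm H}_\nu)$ is met by one fixed ball centered at the origin. The requirement is trivial if $\widehat f(\xi)=0$. So let $|\xi|$ be large and $y=\widehat f(\xi)>0$.

In case (ii), take the unit ball centered at $\xi-\xi/|\xi|$, on which $\widehat f\ge y$.

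In case (i), let $P$ be the Taylor polynomial of $\widehat f$ at $\xi$ of degree $m$. Let $\cB$ be the ball centered at $\xi$ with radius $\rho=c_1y^{1/\beta}$, where $c_1$ is small enough that $\rho\le1$. Then $|\widehat f-P|\le M\rho^\beta=Mc_1^\beta y$ on $\cB$, with $M$ independent of $\xi$. Put $c_2=\frac12(8d)^{-m}$. Since $P(\xi)=y$, inequality \eqref{E:Remez} shows that $|P|>c_2y$ on at least half of $\cB$. Choose $c_1$ so that $Mc_1^\beta\le c_2/2$. Since $\widehat f\ge0$, we then have $\widehat f\ge c_2y/2$ on half of $\cB$. Finally, $|\cB|$ is a constant multiple of $y^{d/\beta}$.
\end{proof}

\begin{lemma}\label{L:small}
Let $c,\varepsilon\in(0,1)$. There are $\alpha\ge1$ and $A<\infty$, depending only on $(c,\varepsilon,d)$, with the following property. Let $\cB$ be a ball of radius at most $1/c$, and let $\cE\subset\cB$ satisfy $|\cE|\ge c|\cB|$. Then, for every complex-valued $\varphi\in L^2(\R^d)$, the function $\Phi=\widehat{w\varphi}$ satisfies
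\[
\sup_\cB|\Phi|^2\le A\,\|\varphi\|_{L^2}^{2\varepsilon}\Big(\frac1{|\cE|}\int_\cE|\Phi|^2\Big)^{1-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Put $M=8d/c$. Choose $\alpha$ so large that $\rho:=4/(c\alpha)$ satisfies $\rho^{-\varepsilon}\ge M$. Fix $\xi\in\cB$, and normalize $\varphi$ so that $\|\varphi\|_{L^2}=1$ and $\Phi(\xi)\ge0$. Let $y^2$ be the mean of $|\Phi|^2$ over $\cE$. Since $|\Phi|\le\|w\|_{L^2}$, we may assume that $y<1$.

For $m\ge1$, let $P_m$ be the Taylor polynomial of $\Phi$ at $\xi$ of degree $m-1$. Because $(\alpha|z|/2)^m/m!\le\e^{\alpha|z|/2}$, we have on $\cB$
\[
|\Phi-P_m|\le\int_{\R^d}\frac{(2|z|/c)^m}{m!}\,\e^{-\alpha|z|}|\varphi(z)|\,\d z\le A_1\rho^m,\qquad A_1=\|w^{1/2}\|_{L^2}.
\]
By Chebyshev's inequality, $|\Phi|\le2y$ on a subset of $\cE$ of measure at least $c|\cB|/2$. Applying \eqref{E:Remez} to the real part of $P_m$, we get
\[
\Phi(\xi)\le M^m(2y+A_1\rho^m)\le\rho^{-\varepsilon m}(2y+A_1\rho^m).
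\]
If $y=0$, let $m\to\infty$. Otherwise choose $m$ with $\rho^m\le y<\rho^{m-1}$, which gives $\Phi(\xi)\le(2+A_1)\rho^{-\varepsilon}y^{1-\varepsilon}$.
\end{proof}

\begin{proposition}\label{P:frame}
Suppose that $({\rm H}_\nu)$ holds. Let $\varepsilon\in(0,1)$, and let $\alpha$ be as in Lemma \ref{L:small}. For every $a\in(\varepsilon,1)$ and $h\in\LL$,
\[
\int_{\R^d}\|T_x^{a/2}h\|_\HH^2\,\d x\le C\int_0^t\d s\int_{\{\widehat f>0\}}|\widehat h(s,\xi)|^2\,\widehat f(\xi)^{2-(1+\nu)(1-a)}\,\d\xi .
\]
\end{proposition}

\begin{proof}
By the spectral theorem,
\begin{equation}\label{E:power}
\|T_x^{a/2}h\|_\HH^2=\frac{\sin\pi a}{\pi}\int_0^\infty\mu^{a-1}\la h,T_x(T_x+\mu)^{-1}h\ra_\HH\,\d\mu .
\end{equation}
Let $K\varphi=w\,(f*(w\varphi))$ on $L^2(\R^d)$, and put $B_\mu=(K+\mu)^{-1/2}$ and $\psi=f*h$. Since $T_x(T_x+\mu)^{-1}=A_x(A_x^*A_x+\mu)^{-1}A_x^*$, a translation by $x$ gives
\[
\la h,T_x(T_x+\mu)^{-1}h\ra_\HH=\int_0^t\big\|B_\mu[w\,\psi(s,\cdot+x)]\big\|_{L^2}^2\,\d s .
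\]
Expand the last norm in a real orthonormal basis $(e_j)$. As a function of $x$, each coefficient $\int\psi(s,z+x)w(z)B_\mu e_j(z)\,\d z$ is a convolution. Plancherel's theorem therefore yields
\begin{equation}\label{E:Planch}
\int_{\R^d}\la h,T_x(T_x+\mu)^{-1}h\ra_\HH\,\d x=\frac1{(2\pi)^d}\int_0^t\d s\int_{\R^d}|\widehat h(s,\xi)|^2\,\widehat f(\xi)^2\,\kappa_\mu(\xi)\,\d\xi ,
\end{equation}
where
\[
\kappa_\mu(\xi)=\sum_j\big|\widehat{wB_\mu e_j}(\xi)\big|^2=\sup_{\varphi\ne0}\frac{|\widehat{w\varphi}(\xi)|^2}{\la\varphi,K\varphi\ra+\mu\|\varphi\|_{L^2}^2},
\]
the supremum being over complex-valued $\varphi$. Clearly $\kappa_\mu\le C/\mu$.

Fix $\xi$ with $\mu_0:=\widehat f(\xi)^{1+\nu}>0$. Let $\cB$ be the ball given by $({\rm H}_\nu)$, and let $\cE$ be the set displayed there. With $\Phi=\widehat{w\varphi}$,
\[
\frac1{|\cE|}\int_\cE|\Phi|^2\le\frac1{c^2\mu_0}\int_{\R^d}|\Phi|^2\widehat f=\frac{(2\pi)^d}{c^2\mu_0}\la\varphi,K\varphi\ra .
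\]
Lemma \ref{L:small} then gives
\[
|\Phi(\xi)|^2\le C\mu^{-\varepsilon}\mu_0^{\varepsilon-1}\big(\mu\|\varphi\|_{L^2}^2\big)^\varepsilon\la\varphi,K\varphi\ra^{1-\varepsilon},
\]
so that $\kappa_\mu(\xi)\le C\mu^{-\varepsilon}\mu_0^{\varepsilon-1}$. Use this bound for $\mu<\mu_0$, and the bound $C/\mu$ for $\mu\ge\mu_0$. Since $\varepsilon<a<1$, we obtain
\[
\int_0^\infty\mu^{a-1}\kappa_\mu(\xi)\,\d\mu\le C\mu_0^{a-1}.
\]
Together with \eqref{E:power} and \eqref{E:Planch}, this proves the proposition.
\end{proof}

\section{The optimal rate: Proof of Theorem \ref{T:main}}

By \eqref{E:Stein}, it is enough to prove that
\begin{equation}\label{E:goal}
\Var(\Gamma)\le CN^d\qquad\text{when }[g]_k\le1 .
\end{equation}
Increasing $\nu$ slightly if necessary, we may assume that $\nu>0$. Choose $p$ with $8/(2-\nu)<p<k$, and put
\[
r=\frac{2p}{p-2},\qquad\theta=\frac{p-4}{p-2},\qquad b_0=\frac{\nu}{2+2\nu},\qquad a=\theta(1-b_0),\qquad b=1-a .
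\]
The choice of $p$ is equivalent to $\theta>2\nu/(2+\nu)$. Hence
\begin{equation}\label{E:exponents}
\frac{\nu}{1+\nu}<a<1,\qquad b=\theta b_0+(1-\theta),\qquad\frac1r=\frac\theta2+\frac{1-\theta}p .
\end{equation}
Let $\alpha$ be given by Lemma \ref{L:small} with $\varepsilon=b_0/2$. Then Proposition \ref{P:frame} applies to both $a$ and $b_0$.

For the exponent $a$, we have $2-(1+\nu)(1-a)>1$. Since $\widehat f$ is bounded, Proposition \ref{P:frame} and \eqref{E:HL} give \eqref{E:frame} for $h\in\LL$. By density and Fatou's lemma, it holds for all $h\in\HH$. Proposition \ref{P:Gamma} with $R=\infty$ therefore yields
\begin{equation}\label{E:step1}
\Var(\Gamma)\le C\int_{Q'}\|T_x^{b/2}DF\|_r^2\,\d x .
\end{equation}

For the exponent $b_0$, we have $2-(1+\nu)(1-b_0)=1-\nu/2>0$. So Proposition \ref{P:frame} and \eqref{E:DF} give
\begin{equation}\label{E:step2}
\int_{\R^d}\|T_x^{b_0/2}DF\|_2^2\,\d x\le C\,\E\|DF\|_\LL^2\le CN^d .
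\end{equation}
Moreover, by \eqref{E:Thalf}, \eqref{E:DF}, Minkowski's inequality and the finiteness of $f$,
\begin{equation}\label{E:step3}
\|T_x^{1/2}DF\|_p^2\le\int_0^t\d s\int_{\R^d}w_x(z)^2\,\|(f*DF)(s,z)\|_p^2\,\d z\le C .
\end{equation}

It remains to interpolate. By \eqref{E:exponents} and H\"older's inequality for the spectral measure of $T_x$,
\[
\|T_x^{b/2}h\|_\HH\le\|T_x^{b_0/2}h\|_\HH^\theta\,\|T_x^{1/2}h\|_\HH^{1-\theta}\qquad\text{for all }h\in\HH .
\]
H\"older's inequality on $\Omega$ and \eqref{E:step3} then give $\|T_x^{b/2}DF\|_r\le C\|T_x^{b_0/2}DF\|_2^\theta$. Insert this in \eqref{E:step1} and use \eqref{E:step2}:
\[
\Var(\Gamma)\le C|Q'|^{1-\theta}\Big(\int_{Q'}\|T_x^{b_0/2}DF\|_2^2\,\d x\Big)^\theta\le CN^d .
\]
This proves \eqref{E:goal} and the theorem.\qed

\section{Arbitrary covariance: Proof of Theorem \ref{T:all}}

\subsection{Proof of part (i)}

Take $p=r=4$, $\alpha=1$, $a=1$ and $b=0$. By \eqref{E:Thalf},
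\[
\int_{\R^d}\|T_x^{1/2}h\|_\HH^2\,\d x=\|w\|_{L^2}^2\,\|f*h\|_\LL^2\le C\|h\|_\HH^2 ,
\]
so \eqref{E:frame} holds with no assumption on $f$ beyond \eqref{E:f}. By \eqref{E:HL}, \eqref{E:DX} and Young's inequality,
\[
\|DF_{x,3R}\|_4^2\le C\,\big\|w^2*\mathbf 1_{\{|\cdot|\le3R\}}\big\|_{L^2}^2\le CR^d .
\]
Proposition \ref{P:Gamma} gives $\Var(\Gamma_{3R})\le CN^dR^d$.

Since $DG_y=\cR DX_y$, the bound \eqref{E:DX} also holds for $G_y$. Therefore $\E|\la DX_x,DG_y\ra_\HH|\le C\,(w^2*f*w^2)(x-y)$. If a sum of three vectors has length greater than $3R$, one of them has length greater than $R$. Hence
\[
\E|\Gamma-\Gamma_{3R}|\le CN^d\int_{|z|>3R}(w^2*f*w^2)(z)\,\d z\le CN^d\big(f(\{|z|>R\})+\e^{-R}\big).
\]
Finally, $\E|\Gamma-\E\Gamma|\le\sqrt{\Var(\Gamma_{3R})}+2\E|\Gamma-\Gamma_{3R}|$, and \eqref{E:Stein} completes the proof.\qed

\subsection{Proof of part (ii)}\label{S:smooth}

This part follows the usual second-order Poincar\'e argument \cite{NPR,Vidotto}; compare \cite[Section 7]{CKNP} and \cite{BS}. Here $C$ may depend on $t$, $f$, $\sigma(0)$ and the Lipschitz constants of $\sigma,\sigma',g,g'$.

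Mollify $\sigma$ and $g$, and replace $u$ by the $n$th Picard iterate $u_n$, starting from $u_0\equiv1$. The resulting random variables lie in $\DD^{2,4}$ and approximate $F$ in $L^2$. The total variation distance is lower semicontinuous under convergence in law. So it suffices to prove that $\Var(\Gamma)\le CN^d$ for these approximations, uniformly.

The iterates have uniformly bounded moments, and their derivatives satisfy the Picard form of \eqref{E:Du}. Choose $\omega$ so that $\lip(\sigma)\epsilon(\omega)\le1/2$ in Lemma \ref{L:linear}, for $p\in\{4,8\}$ and both values of $\kappa$. Induction on $n$, with $\kappa=1$, gives
\begin{equation}\label{E:Dun}
\|D_{s,y}u_n(\tau,x)\|_8\le C\,\p_{\tau-s}(x-y)\qquad(s<\tau\le t).
\end{equation}
For $r<s<\tau\le t$,
\begin{multline*}
D_{r,z}D_{s,y}u_{n+1}(\tau,x)=\p_{\tau-s}(x-y)\,\sigma'(u_n(s,y))D_{r,z}u_n(s,y)\\
+\int_{(s,\tau)\times\R^d}\p_{\tau-\rho}(x-v)\Big[\sigma''(u_n)D_{r,z}u_n\,D_{s,y}u_n+\sigma'(u_n)D_{r,z}D_{s,y}u_n\Big](\rho,v)\,\eta(\d\rho\,\d v).
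\end{multline*}
Put $m(a,z)=\sup_{a\le b\le t}\p_{4b}(z)$. Splitting $[a,t]$ into dyadic intervals shows that
\begin{equation}\label{E:m}
\int_{\R^d}m(a,z)\,\d z\le C\big(1+\log(t/a)\big).
\end{equation}
Since $|y-z|^2\le2|v-z|^2+2|v-y|^2$, we have, for $r<s<\rho\le t$,
\begin{equation}\label{E:product}
\p_{\rho-r}(v-z)\,\p_{\rho-s}(v-y)\le4^d\,m(s-r,y-z)\,\p_{4(\rho-s)}(v-y).
\end{equation}
Let $M_n$ be the least constant such that, for all $\tau\in(s,t]$ and $x\in\R^d$,
\[
\|D_{r,z}D_{s,y}u_n(\tau,x)\|_4\le M_n\,m(s-r,y-z)\,\e^{\omega(\tau-s)}\p_{4(\tau-s)}(x-y).
\]
Then $M_0=0$. Lemma \ref{L:linear} with $\kappa=4$, \eqref{E:Dun} and \eqref{E:product} give $M_{n+1}\le C+M_n/2$. Hence $M_n\le2C$ for all $n$. By the chain rule and one more use of \eqref{E:product},
\[
\|D_{r,z}D_{s,y}F\|_4\le C\,m(s-r,y-z)\int_Q\p_{4(t-s)}(x-y)\,\d x\qquad(r<s).
\]
The kernel $D^2F$ is symmetric. So, by \eqref{E:m}, the function
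\[
\Lambda(r,z)=\int_0^t\d s\int_{\R^d}\|D_{r,z}D_{s,y}F\|_4\,\d y
\]
satisfies $\Lambda\le C$ and $\iint\Lambda\le CN^d$.

Let $G=-\mathcal L^{-1}F$. Since $D^2G=\int_0^\infty\e^{-2\tau}P_\tau D^2F\,\d\tau$, the kernel of $D^2G$ is dominated in $L^4$-norm by that of $D^2F$. By \eqref{E:Dun}, both $f*DF$ and $f*DG$ are bounded in $L^4$, uniformly in $(s,y)$. The product rule for $\Gamma=\la DF,DG\ra_\HH$ thus gives $\|D_{r,z}\Gamma\|_2\le C\Lambda(r,z)$. By the Poincar\'e inequality and \eqref{E:HL}, $\Var(\Gamma)\le C\iint\Lambda^2\le CN^d$.\qed

\section{The lower bound: Proof of Theorem \ref{T:lower}}

The role of the third cumulant in lower bounds of this kind goes back to Nourdin and Peccati \cite{NPexact}. The short argument below does not need a joint limit theorem for $F$ and $\Gamma$.

Fix $k>8/(2-\nu)$. By the Poincar\'e inequality, \eqref{E:HL} and \eqref{E:DF}, we have $\|F\|_p=O(N^{d/2})$ for every $p$. By \eqref{E:goal},
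\begin{equation}\label{E:cubic}
|\E[F^3]|=2|\Cov(F,\Gamma)|\le CN^d\,[g]_k^2\sqrt{\bB_{N,t}(g)}\le CN^d\,[g]_k^3 .
\end{equation}
Condition \eqref{E:third} says that $\liminf N^{-d}|\E[F^3]|>0$. It therefore implies $\bB_t(g)>0$, and the upper bound follows from Theorem \ref{T:main}.

Let $\tilde F=F/\sqrt{\Var(F)}$, and let $Z$ be standard normal. For $M\ge1$, write $x^3=h_1(x)+h_2(x)$, where $h_1(x)=(x^3\wedge M^3)\vee(-M^3)$. Both functions are odd and continuous, and $|h_2(x)|\le x^4/M$. Stein's equation $\phi'(x)-x\phi(x)=h_2(x)$ has the solution
\[
\phi(x)=-\e^{x^2/2}\int_{|x|}^\infty h_2(y)\e^{-y^2/2}\,\d y ,
\]
which satisfies $|\phi'(x)|\le c_0(1+x^4)/M$ with $c_0$ universal. Since $\|\tilde F\|_8$ is bounded, \eqref{E:goal} gives
\[
|\E h_2(\tilde F)|=\big|\E\big[\phi'(\tilde F)\big(1-\Gamma/\E\Gamma\big)\big]\big|\le C_1N^{-d/2}/M
\]
for large $N$, where $C_1$ depends on neither $M$ nor $N$. Also $\E h_1(Z)=0$, so $|\E h_1(\tilde F)|\le2M^3\cD_{N,t}(g)$. Hence
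\[
N^{d/2}|\E[\tilde F^3]|\le2M^3N^{d/2}\cD_{N,t}(g)+C_1/M .
\]
The left-hand side has a positive lower limit by \eqref{E:third}. Taking $M$ large proves the lower bound.

Now let $\sigma\equiv1$. Then $u(t,\cdot)$ is Gaussian with covariance $\rho=\int_0^t\p_{2s}*f\,\d s\ge0$, and $\int\rho=tf(\R^d)$. First take $g(v)=\e^v$. Put $m=\E[\e^{u(t,0)}]$ and $a_{ij}=\e^{\rho(x_i-x_j)}-1$. Then
\[
\E\prod_{i=1}^3\big(\e^{u(t,x_i)}-m\big)=m^3\big(a_{12}a_{13}+a_{12}a_{23}+a_{13}a_{23}+a_{12}a_{13}a_{23}\big)\ge m^3\rho(x_1-x_2)\rho(x_1-x_3).
\]
Integration over $Q^3$ gives $\liminf N^{-d}\E[F^3]\ge m^3t^2f(\R^d)^2>0$.

By \eqref{E:cubic} and polarization, the cubic forms $g\mapsto N^{-d}\E[F^3]$ are continuous for the seminorm $[\,\cdot\,]_k$, uniformly in $N$. The functions $\e^{v\wedge M}$ converge to $\e^v$ in this seminorm as $M\to\infty$. So they satisfy \eqref{E:third} for large $M$.\qed

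\appendix
\section{The limiting variance: Proof of Proposition \ref{P:var}}

Let $\theta_z$ be the shift of the noise by $z\in\R^d$, as in \cite[Section 3.3]{CKNP}, and let $(\mathcal F_s)$ be the filtration of the noise. The shifts act strongly continuously on $L^q(\Omega)$ for every $q<\infty$. Using the version \eqref{E:Du} of the derivative, define
\[
H_s(z)=\int_{\R^d}\E\big[g'(u(t,x))D_{s,z}u(t,x)\mid\mathcal F_s\big]\,\d x .
\]
By \eqref{E:Dg}, this field is bounded in $L^2$. It satisfies $H_s(z)=H_s(0)\circ\theta_z$. Let $\mu_s$ be its spectral measure, including the atom $(\E H_s(0))^2$ at the origin. The Clark--Ocone formula, Fubini's theorem and stationarity give
\[
\bB_t(g)=\int_0^t\d s\int_{\R^d}\E[H_s(0)H_s(z)]\,f(\d z)=\int_0^t\d s\int_{\R^d}\widehat f\,\d\mu_s .
\]
On the $n$th chaos, $n\ge1$, the shift multiplies the spatial Fourier transform of a kernel by $\e^{iz\cdot(\xi_1+\dots+\xi_n)}$. Since the noise has a spectral density, $\mu_s$ is absolutely continuous apart from its atom at the origin.

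Suppose that $\bB_t(g)=0$. We have $\widehat f(0)>0$ and $\widehat f>0$ almost everywhere. Hence $H_s(0)=0$ almost surely, for almost every $s$.

We now let $s\uparrow t$. By \eqref{E:Du}, \eqref{E:Dubound} and Lemma \ref{L:linear} with $\kappa=1$ and $\omega=1/(t-s)$,
\[
\|D_{s,0}u(t,x)-\p_{t-s}(x)\sigma(u(s,0))\|_q\le o(1)\,\p_{t-s}(x)
\]
uniformly in $x$, for every $q\ge2$. Moreover, $\sigma(u(s,0))\to\sigma(u(t,0))$ in every $L^q$, and $\int\p_{t-s}(x)g'(u(t,x))\,\d x\to g'(u(t,0))$ in $L^k$. The filtration is left-continuous, so $H_s(0)\to\sigma(u(t,0))g'(u(t,0))$ in $L^2$. We conclude that
\begin{equation}\label{E:zero}
\sigma(u(t,0))\,g'(u(t,0))=0\quad\text{almost surely}.
\end{equation}

Let $I$ be the component of $\{\sigma\ne0\}$ that contains $1$. A finite endpoint of $I$ is a constant solution of the equation. Under Dalang's condition, solutions with ordered initial data are almost surely ordered at each point \cite{CH}. Therefore $u(t,0)\in\overline I$ almost surely.

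On the event $\{u(t,0)\in I\}$, we have $g'(u(t,0))=0$ by \eqref{E:zero}. On the event $\{u(t,0)\in\partial I\}$, we have $Du(t,0)=0$ by the Bouleau--Hirsch property. Hence $D[g(u(t,0))]=0$, and $g(u(t,0))$ is almost surely constant.\qed

\begin{thebibliography}{99}\small

\bibitem{BS} R.~M. Balan and M. Salins, Gaussian fluctuations for the nonlinear stochastic heat equation with drift, arXiv:2512.12119 (2025).

\bibitem{BH} N. Bouleau and F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.

\bibitem{CH} L. Chen and J. Huang, Comparison principle for stochastic heat equation on $\R^d$, \emph{Ann. Probab.} 47 (2019), 989--1035.

\bibitem{CKNPerg} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Spatial ergodicity for SPDEs via Poincar\'e-type inequalities, \emph{Electron. J. Probab.} 26 (2021).

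\bibitem{CKNPpar} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Central limit theorems for parabolic stochastic partial differential equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 1052--1077.

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023), 122--176; arXiv:2008.02408.

\bibitem{Dalang} R.~C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999).

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari, A central limit theorem for the stochastic heat equation, \emph{Stochastic Process. Appl.} 130 (2020), 7170--7184.

\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047.

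\bibitem{LM} R. Li and D. Milesis, Gaussian fluctuations of measurable observables of stochastic partial differential equations, arXiv:2612.17288 (2026).

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati, The Breuer--Major theorem in total variation: improved rates under minimal regularity, \emph{Stochastic Process. Appl.} 131 (2021), 1--20.

\bibitem{NPexact} I. Nourdin and G. Peccati, Stein's method and exact Berry--Esseen asymptotics for functionals of Gaussian fields, \emph{Ann. Probab.} 37 (2009), 2231--2261.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, Second order Poincar\'e inequalities and CLTs on Wiener space, \emph{J. Funct. Anal.} 257 (2009), 593--609.

\bibitem{NPY} I. Nourdin, G. Peccati and X. Yang, Berry--Esseen bounds in the Breuer--Major CLT and Gebelein's inequality, \emph{Electron. Commun. Probab.} 24 (2019).

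\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Vidotto} A. Vidotto, An improved second-order Poincar\'e inequality for functionals of Gaussian fields, \emph{J. Theoret. Probab.} 33 (2020), 396--427.

\end{thebibliography}

\end{document}
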